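\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{variant}[equation]{Variant}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\site}{\mathbb{S}}
\newcommand{\Del}{\mathbf{\Delta}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\sPSh}{\mathrm{sPSh}}
\newcommand{\sSh}{\mathrm{sSh}}

\title{Quillen's Theorem B from a single pushout square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moerdijk and Nuiten which extends
Quillen's Theorem B to actions of category objects in simplicial presheaves,
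relative to any left Bousfield localization. The argument rests on one pushout
square and uses no homotopy theory of bisimplicial objects. It also yields the
theorem under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

When a category $\CC$ acts on a space $X$, the classifying space $BX_\CC$ of
the action maps to $B\CC$, and one would like to compare the fibres of this map
with its homotopy fibres. Quillen's Theorem B \cite{qui73} comes from the fact
that the two agree if $\CC$ acts by weak equivalences. If $\CC$ only acts by
homology equivalences, they still have the same homology, and this is the main
step in the group completion theorem \cite{mcd76}. Moerdijk and Nuiten
\cite[Theorem 5.1]{mn20} found a common generalization of these facts and of the
descent theorems of Puppe \cite{pup74} and Rezk \cite{rez98}. In their theorem,
spaces are replaced by simplicial presheaves on any site, and weak equivalences
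by those of any left Bousfield localization.

Their proof, the only one we know in this generality, follows \cite{moe89}. It
transfers a model structure to bisimplicial presheaves, compares the pullbacks
of the action to a bisimplicial simplex and horn with two auxiliary objects, and
concludes with the realization lemma, which says that the diagonal preserves
degreewise equivalences. The proofs of special cases also rely on general
results about homotopy colimits. Goerss and Jardine \cite[Section IV.5]{gj99}
use Quillen's lemma on diagrams of equivalences and its analogue in homology.
Pitsch and Scherer \cite{ps04} use homotopy colimits over contractible
categories and then glue homology fibrations along the skeleta of a realization.
Rezk \cite{rez98} glues sharp maps in a similar way.

The aim of this note is to prove the full theorem without any of these tools. We
observe that the part of $BX_\CC$ over a simplex of $B\CC$ is obtained from the
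part over its $0$-th face by a single pushout (Lemma \ref{lem:pushout}). It
follows that deleting the first vertex of a simplex does not change the homotopy
type of its preimage, whatever the action. The hypothesis on the action is then
needed just once, to delete the \emph{last} vertex of an \emph{edge}. The rest
is formal: one passes from these two cases to all faces, from faces to horns,
and from horns to the homotopy fibre.

Several ingredients are borrowed. The reduction to horns by the small object
argument is taken from \cite{moe89,mn20}, and the map $\tau$ in our square is a
restriction of the bisimplicial comparison map used in \cite{mn20}. Preimages of
simplices are the basic objects in \cite{ps04,rez98}. The passage from faces to
horns is an argument of Joyal and Tierney \cite[Lemma 3.7]{jt07} (see also
\cite[Section 2.3]{ste15}), which we give in full. For an ordinary category
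$\CC$, the square is the familiar inductive description of an iterated mapping
cylinder, or mapping simplex \cite[Section 3.2.2]{lur09}. What we add is that
this description remains valid for an arbitrary category object, and that it is
enough to prove the theorem.

Section \ref{sec:presheaves} lists the standard facts about simplicial
presheaves that we need. The pushout square is constructed in Section
\ref{sec:actions} and the theorem is deduced in Section \ref{sec:main}. Section
\ref{sec:examples} contains two examples in which the proof dispenses with the
fibrancy hypothesis.

\section{Simplicial presheaves}\label{sec:presheaves}

Fix a site $(\site,J)$ and identify each object of $\site$ with the presheaf it
represents. We write $\sPSh(\site)$ for the category of simplicial presheaves,
with the projective model structure: its weak equivalences and fibrations are
the levelwise ones. \emph{Local} weak equivalences and \emph{local} fibrations
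are understood as in \cite{jar87,jar15}. They include the levelwise ones, and if
the site has enough points they are the maps which induce weak equivalences,
respectively Kan fibrations, on all stalks. Local fibrations are stable under
pullback.

Let $\sPSh(\site)_J$ be the left Bousfield localization whose weak equivalences
are the local ones. Fix also a set of maps $\lambda$. A
\emph{$\lambda$-equivalence} is a weak equivalence in the left Bousfield
localization of $\sPSh(\site)_J$ at $\lambda$. We will use four standard facts.
\begin{itemize}
\item[(a)] The $\lambda$-equivalences contain the local weak equivalences and
have the two-out-of-three property.
\item[(b)] The monic $\lambda$-equivalences are stable under pushout and
transfinite composition.
\item[(c)] The pullback of a local weak equivalence along a local fibration is a
local weak equivalence.
\item[(d)] Every map $A\to B$ factors as $A\to P\to B$, where $P\to B$ is a
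levelwise fibration and $A\to P$ is a transfinite composition of pushouts of
horn inclusions $T\times\Lambda^k[n]\to T\times\Delta[n]$, with $T\in\site$.
\end{itemize}
Fact (a) is part of the definition of a localization. The maps in (b) are the
trivial cofibrations in the localization at $\lambda$ of Jardine's injective
model structure \cite{jar87}, \cite[Proposition A.3.7.3]{lur09}, which has the
same weak equivalences as the projective one. Fact (c) is the right properness
of simplicial sets, applied to stalks; for a site without enough points see
\cite[Lemma 4.37]{jar15} or \cite[Theorem 5.1]{rez98}. Fact (d) is the small
object argument.

Given a factorization as in (d) and a map $Y\to B$, the pullback $P\times_B Y$
is the homotopy pullback $A\times^h_B Y$ in $\sPSh(\site)$, because this model
category is right proper. By (c), it is also the homotopy pullback in
$\sPSh(\site)_J$.

\section{Actions over a simplex}\label{sec:actions}

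It will be convenient to view simplicial presheaves as presheaves of sets on
$\site\times\Del$, so that $(T,[n])$ represents $T\times\Delta[n]$. For a map
$u=(f,\alpha)\colon (R,[q])\to(T,[n])$ we write $u^*$ for restriction along $u$,
and $u(i)$ for $\alpha(i)$.

A \emph{category object} $\CC$ in $\sPSh(\site)$ then consists of small
categories $\CC(T)_n$ and restriction functors $u^*$ between them. An
\emph{action} of $\CC$ on a simplicial presheaf $X$ consists of a map
$\pi\colon X\to\ob(\CC)$ and an operation which assigns to a morphism
$\phi\colon c\to d$ in $\CC(T)_n$ and an element $x\in X(T)_n$ over $c$ an
element $\phi\cdot x\in X(T)_n$ over $d$. This operation is required to be
unital, associative and compatible with restriction.

For an object $c$ of $\CC(T)_n$, let $X(c)$ be the pullback of $\pi$ along
$c\colon T\times\Delta[n]\to\ob(\CC)$. Its elements at $(R,[q])$ are the pairs
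\[
(u,x),\qquad u\colon (R,[q])\to(T,[n]),\quad x\in X(R)_q,\quad \pi(x)=u^*(c).
\]
A morphism $\phi\colon c\to d$ induces a map $\phi_*\colon X(c)\to X(d)$,
sending $(u,x)$ to $(u,u^*(\phi)\cdot x)$.

\begin{definition}[\cite{mn20}]
The category $\CC$ \emph{acts by $\lambda$-equivalences} if $\phi_*$ is a
$\lambda$-equivalence for all $T$ and $n$ and all morphisms $\phi$ in
$\CC(T)_n$.
\end{definition}

The classifying space $B\CC$ is the diagonal of the nerve of $\CC$. Thus a map
$\sigma\colon T\times\Delta[n]\to B\CC$ is a string
\[
c_0\longrightarrow c_1\longrightarrow\dots\longrightarrow c_n
\]
in $\CC(T)_n$. We denote its composites by $\sigma_{i,j}\colon c_i\to c_j$. The
restriction of $\sigma$ along $u$ is the string
$u^*(c_{u(0)})\to\dots\to u^*(c_{u(q)})$, with composites
$u^*(\sigma_{u(i),u(j)})$. Similarly, $BX_\CC$ is the classifying space of the
category $X_\CC$ with objects $x$ and morphisms $x\to\phi\cdot x$. Its elements
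are the pairs $(\sigma,x)$ with $\pi(x)=c_0$, and
\[
u^*(\sigma,x)=\big(u^*\sigma,\ u^*(\sigma_{0,u(0)}\cdot x)\big).
\]

Let $E(\sigma)$ be the pullback of the projection $BX_\CC\to B\CC$ along
$\sigma$. By the above, its elements are the pairs $(u,x)$ with
$\pi(x)=u^*(c_{u(0)})$, and they restrict by the rule
\begin{equation}\label{eq:restriction}
v^*(u,x)=\big(uv,\ v^*(u^*(\sigma_{u(0),uv(0)})\cdot x)\big).
\end{equation}
For a $0$-simplex $c$, this says that $E(c)=X(c)$. In general, the action
provides a map
\[
\tau\colon X(c_0)\longrightarrow E(\sigma),\qquad
\tau(u,x)=\big(u,\ u^*(\sigma_{0,u(0)})\cdot x\big)
\]
over $T\times\Delta[n]$. It commutes with restriction by \eqref{eq:restriction},
since $\sigma_{u(0),uv(0)}\circ\sigma_{0,u(0)}=\sigma_{0,uv(0)}$.

If $Y$ is a simplicial presheaf over $T\times\Delta[n]$ and
$K\subseteq\Delta[n]$ is a subcomplex, we write $Y|_K$ for the preimage of
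$T\times K$. A \emph{face} of $\Delta[n]$ is the subcomplex spanned by a
nonempty set of vertices.

\begin{lemma}\label{lem:pushout}
Let $n\geq 1$ and let $D\subset\Delta[n]$ be the face spanned by $1,\dots,n$.
For every $\sigma\colon T\times\Delta[n]\to B\CC$, the following square is a
pushout:
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
X(c_0)|_D\ar[r]\ar[d]_{\tau|_D} & X(c_0)\ar[d]^{\tau}\\
E(\sigma)|_D\ar[r] & E(\sigma).
}}
\end{equation}
\end{lemma}

\begin{proof}
Evaluate at an object of $\site\times\Del$. The horizontal maps are inclusions,
and in both rows the complement is the set of pairs $(u,x)$ with $u(0)=0$ and
$\pi(x)=u^*(c_0)$. On this set $\tau$ is the identity.
\end{proof}

\begin{lemma}\label{lem:twofaces}
Suppose that $\pi$ is a local fibration, and let $\sigma$ and $D$ be as above.
\begin{enumerate}
\item The inclusion $E(\sigma)|_D\to E(\sigma)$ is a $\lambda$-equivalence.
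\item If $n=1$ and $\CC$ acts by $\lambda$-equivalences, then so is
$E(\sigma)|_{\{0\}}\to E(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every face $F$, the inclusion $X(c_0)|_F\to X(c_0)$ is a
$\lambda$-equivalence by (c) and (a). In particular the top map in
\eqref{eq:square} is a monic $\lambda$-equivalence. By (b) the bottom map is one
too, which proves (1).

If $n=1$, then $D$ is a vertex and $\tau|_D$ is the action map $\phi_*$ of the
morphism $\phi=d_0(\sigma_{0,1})$ in $\CC(T)_0$. Three sides of
\eqref{eq:square} are now $\lambda$-equivalences, hence so is $\tau$. The
inclusion in (2) is the composite of $X(c_0)|_{\{0\}}\to X(c_0)$ and $\tau$.
\end{proof}

\section{The main theorem}\label{sec:main}

We can now prove the theorem of Moerdijk and Nuiten. As above, the site and the
set $\lambda$ are arbitrary.

\begin{theorem}[{\cite[Theorem 5.1]{mn20}}]\label{thm:main}
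Suppose that a category object $\CC$ in $\sPSh(\site)$ acts on $X$ by
$\lambda$-equivalences and that $\pi\colon X\to\ob(\CC)$ is a local fibration.
Then for every $S\in\site$ and every object $c$ of $\CC(S)_0$, the canonical map
\[
X(c)\longrightarrow \big(S\times\Delta[0]\big)\times^h_{B\CC}BX_\CC
\]
is a $\lambda$-equivalence.
\end{theorem}

\begin{remark}
As in \cite{mn20}, the homotopy pullback is formed before localizing at
$\lambda$. By Section \ref{sec:presheaves}, it does not matter whether one uses
$\sPSh(\site)$ or $\sPSh(\site)_J$.
\end{remark}

The version for sheaves, also due to \cite{mn20}, follows at once.

\begin{corollary}
The same statement holds for simplicial sheaves, with the homotopy pullback
formed in the Joyal model structure on $\sSh(\site,J)$ and with the weak
equivalences of any left Bousfield localization $\sSh(\site,J)_\lambda$.
\end{corollary}

\begin{proof}
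Sheafification $i^*$ preserves finite limits, and it preserves and detects local
fibrations and $\lambda$-equivalences. So the theorem applies to the presheaves
underlying $\CC$ and $X$. Factor $c$ as $S\times\Delta[0]\to P\to B\CC$ using
(d). Sheafifying the conclusion gives a $\lambda$-equivalence from the fibre to
$i^*P\times_{B\CC}BX_\CC$. This is the homotopy pullback by (c), since
$i^*(S\times\Delta[0])\to i^*P$ is a local weak equivalence and $i^*P\to B\CC$
is a local fibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\sigma\colon T\times\Delta[n]\to B\CC$ and put $E=E(\sigma)$. Call a
subcomplex $K\subseteq\Delta[n]$ \emph{good} if $E|_K\to E$ is a
$\lambda$-equivalence. We use the two-out-of-three property without further
mention.

\emph{Every face is good.} For a face $F$ we have $E|_F=E(\sigma')$, where
$\sigma'$ is the corresponding face of $\sigma$, so Lemma \ref{lem:twofaces}
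applies to $E|_F$. Deleting first vertices one at a time, we see from part (1)
that a face is good if and only if its last vertex is good. Since $\Delta[n]$ is
good, so is the vertex $n$, and hence so is the edge from $k$ to $n$ for each
$k<n$. By part (2), the vertex $k$ is then good. So all vertices, and therefore
all faces, are good.

\emph{Every horn is good.} The horn $\Lambda^k[n]$ is a union of faces
containing the vertex $k$. We show by induction on $m\geq 1$ that any union
$F_1\cup\dots\cup F_m$ of such faces is good. The case $m=1$ has just been done.
For $m>1$, let $K=F_1\cup\dots\cup F_{m-1}$. Both $K$ and $K\cap F_m$ are unions
of $m-1$ faces containing $k$, so they are good. As $F_m$ is good as well, the
inclusion $E|_{K\cap F_m}\to E|_{F_m}$ is a $\lambda$-equivalence. By (b), so is
its pushout $E|_K\to E|_{K\cup F_m}$. Hence $K\cup F_m$ is good.

\emph{Conclusion.} Factor $c$ as $S\times\Delta[0]\to P\to B\CC$ using (d).
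Pulling back along $BX_\CC\to B\CC$ preserves colimits, as in any presheaf
category. The map
\[
X(c)\longrightarrow P\times_{B\CC}BX_\CC
\]
is therefore a transfinite composition of pushouts of inclusions
$E(\sigma)|_{\Lambda^k[n]}\to E(\sigma)$, for various simplices $\sigma$ of
$B\CC$. We have shown that these are $\lambda$-equivalences, so the theorem
follows from (b).
\end{proof}

\begin{variant}\label{var:general}
The hypotheses were used only in Lemma \ref{lem:twofaces}, and the last step
works for any map to $B\CC$. The same proof therefore gives the following. Let
$W$ be a class of maps in $\sPSh(\site)$ which contains the levelwise weak
equivalences, has the two-out-of-three property, and whose monomorphisms are
stable under pushout and transfinite composition. Suppose that, for all
$T\in\site$,
\begin{itemize}
\item[(i)] $X(c)|_F\to X(c)$ lies in $W$ for every object $c$ of $\CC(T)_n$ and
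every face $F$ of $\Delta[n]$;
\item[(ii)] $\phi_*$ lies in $W$ for every morphism $\phi$ in $\CC(T)_0$.
\end{itemize}
Then $A\times_{B\CC}BX_\CC\to A\times^h_{B\CC}BX_\CC$ lies in $W$ for every map
of simplicial presheaves $A\to B\CC$, the homotopy pullback being formed in
$\sPSh(\site)$.
\end{variant}

\section{Examples}\label{sec:examples}

If $\ob(\CC)$ is constant in the simplicial direction, then each $X(c)$ is the
product of $\Delta[n]$ and the fibre over a vertex. Condition (i) of Variant
\ref{var:general} then holds whether or not $\pi$ is a local fibration. Both of
our examples are of this kind.

\begin{example}[Quillen's lemma and homology fibrations]
Take the trivial site, a simplicially enriched category $\CC$ and a simplicial
functor $X$ from $\CC$ to simplicial sets. Let $W$ be the class of integral
homology isomorphisms. Its monomorphisms have the required stability properties,
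because relative chains are unchanged by pushout and homology commutes with
filtered colimits. So if all morphisms of $\CC_0$ act by homology isomorphisms,
each $X(c)$ maps to the homotopy fibre of $BX_\CC\to B\CC$ over $c$ by a
homology isomorphism. This is the form of the group completion theorem proved in
\cite{ps04}, and it is obtained here without constructing a localization. Taking
instead an ordinary category $\CC$ and the class of weak homotopy equivalences,
we obtain the lemma from which Theorem B is deduced in \cite{qui73}.
\end{example}

\begin{example}[Presheaves of monoids]
Let a presheaf of simplicial monoids $M$ act on a simplicial presheaf $X$.
Suppose that every $m\in M(T)_0$ induces a $\lambda$-equivalence
$T\times X\to T\times X$. Variant \ref{var:general}, with $A$ the terminal
presheaf, shows that $X$ maps to the homotopy fibre of $BX_M\to BM$ by a
$\lambda$-equivalence. It is not necessary that $X$ be locally fibrant, nor that
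$\site$ have a terminal object. For $X=M$ the space $BX_M$ is the usual
contractible space $EM$, and the conclusion is that $M\to\Omega BM$ is a
$\lambda$-equivalence, as in \cite[Section 6]{mn20}.
\end{example}

\end{document}
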